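\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={black}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the rigidity of cones]{A short proof of the rigidity of cones\\ with bounded Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erbar and Sturm proved that an $N$-cone with synthetic Ricci curvature
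bounded from both sides is Euclidean. We derive this directly from the
Evolution Variational Inequality for the heat flow. Together with the
dilations of the cone, this inequality turns an upper Ricci bound at the tip
into a Gaussian formula for the heat kernel. Since heat kernels are positive
semidefinite, the cone then embeds into a Hilbert space. The proof needs no
curvature bound on the base, no volume comparison and no splitting theorem,
and it works for RCD$(K,\infty)$ cones.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Since the work of Lott--Villani \cite{LV09} and Sturm \cite{St06}, lower Ricci
bounds make sense for metric measure spaces. Their Riemannian version, the
condition RCD$(K,\infty)$, can be expressed by a single differential
inequality for the heat flow $\hat P_t$ on probability measures, the
Evolution Variational Inequality \cite{AGS14,AGMR15}. It implies that
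$\hat P_t$ contracts the Wasserstein distance $W_2$ at a rate of at least $K$.

Sturm \cite{St21} proposed to define upper Ricci bounds by limiting this rate
from above. He considers
\begin{equation}\label{eq:theta}
\begin{aligned}
 \vartheta^+(p,q)&:=-\liminf_{t\to0}\frac1t
 \log\frac{W_2(\hat P_t\delta_p,\hat P_t\delta_q)}{d(p,q)}\;,\\
 \vartheta^*(z)&:=\limsup_{p,q\to z}\vartheta^+(p,q)\;.
\end{aligned}
\end{equation}
On a Riemannian manifold, $\vartheta^*(z)$ is the largest eigenvalue of the
Ricci tensor at $z$. Erbar and Sturm \cite[Thm.~1.1]{ES21} showed that
$\vartheta^*$ is infinite at the tip of every non-Euclidean RCD$^*(K,N')$
cone with $N'<\infty$. The purpose of this note is a short proof of their
theorem. The dimension bound $N'$ will play no role.

\begin{theorem}\label{thm:cone}
Let $N\geq1$ and let $(Y,d,m)$ be the $N$-cone over a metric measure space,
with tip $o$. Assume that for some $K\in\R$ it satisfies RCD$^*(K,N')$ with
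$N'<\infty$, or merely RCD$(K,\infty)$. Then exactly one of the following
holds:
\begin{itemize}
\item[(i)] $\vartheta^+(o,p)=+\infty$ for some $p\neq o$, and
 $\vartheta^*(o)=+\infty$;
\item[(ii)] $N$ is an integer and $Y$ is isomorphic to Euclidean $\R^{N+1}$
 with a constant multiple of Lebesgue measure.
\end{itemize}
In particular, (ii) holds whenever $Y$ has a synthetic upper Ricci bound.
\end{theorem}

In the arXiv version of \cite{ES21}, alternative (i) is worded with ``for
any'' point. What is proved there is the statement with ``for some'', and the
half-plane shows that ``for every'' would be false (Example \ref{ex:half}).
In Proposition \ref{prop:where} we determine the points in question for
$N'<\infty$: they are exactly those which lie on no line through $o$, and in
case (i) they form an open set of full measure.

Theorem \ref{thm:cone} will be reduced to a characterization of Euclidean
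space by its heat kernel. For $p\in Y$ define the \emph{Gaussian centered at
$p$} by
\[
 g_p(\dd q):=c(p)\,e^{-d(p,q)^2/2}\,m(\dd q)\;,
\]
where $c(p)>0$ is chosen such that $g_p(Y)=1$.

\begin{theorem}\label{thm:gauss}
Let $Y$ be an $N$-cone satisfying RCD$(K,\infty)$. If
$\hat P_{1/2}\delta_p=g_p$ for all $p\neq o$, then alternative (ii) of Theorem
\ref{thm:cone} holds.
\end{theorem}

This is essentially a special case of a theorem of Carron and Tewodrose
\cite{CT22} on general Dirichlet spaces. They embed the space by means of the
same polarization of $d^2$ that appears below, using the finite
dimensionality of the space of harmonic functions of linear growth and an
analysis of asymptotic cones. We do not use their result. Instead we observe
that Schoenberg's classical argument \cite{Sch38} applies at once, because
heat kernels are positive semidefinite. That positivity of Gaussian kernels
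forces a geodesic space to be flat is also known in the theory of kernel
methods, see \cite{FLH15}.

The proof in \cite{ES21} works on the base of the cone. An extension of
Ketterer's cone theorem \cite{Ket15} shows that the base is RCD$^*(N-1,N)$.
Estimates for Bessel processes then show that the cosine of the distance has
mean zero on the base. Finally, the base is identified by a sphere theorem,
which rests on Bishop--Gromov comparison and on an induction with the maximal
diameter theorem, hence on Gigli's splitting theorem \cite{G13}. More recently,
Li \cite{Li25} proved that equality in the Wasserstein contraction at a
positive time makes an RCD$(0,N')$ space split. Combined with Step 1 in the
proof of Proposition \ref{prop:gauss}, this offers a second route, but one
that depends on the rigidity of the Bakry--\'Emery inequality \cite{ABS19} and
again on the splitting theorem. A different, entropic upper Ricci bound is
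studied on cones over manifolds in \cite{Li26}. Our proof of Theorem
\ref{thm:cone} uses none of these results. From the theory of RCD spaces it
takes only the three basic properties listed in Section \ref{sec:lower}.

To get from $\vartheta^+(o,p)<\infty$ to the Gaussian formula, we first note
that, by scaling, the heat flows from $o$ and $p$ must keep their distance for
all times. We then apply the Evolution Variational Inequality once along each
of these two flows. The two resulting inequalities show that
$\hat P_{1/2}\delta_p$ minimizes the entropy relative to $g_p$, so that it
equals $g_p$.

Several ingredients have earlier sources. The removal of $K$ by scaling, the
Lipschitz test function used in Section \ref{sec:cone}, and the dichotomy
$\vartheta^+(o,p)\in\{0,+\infty\}$ are from \cite{ES21}. The cone structure of
the Wasserstein space over a cone is due to Takatsu and Yokota \cite{TY12}.
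The link between sharp contraction, geodesics of heat kernels and Lipschitz
potentials appears in \cite{Li25}, and the Gaussian form of the heat kernel
from the tip itself is well known, see \cite{KL21}. Inequality
\eqref{eq:first} is Talagrand's inequality \cite{Ta96} for the cone, and we
test it with a Lipschitz function in the manner of Bobkov and G\"otze
\cite{BG99}. Whatever we need of these facts is proved below.

\subsection*{Organization}
Section \ref{sec:prelim} collects the properties of the heat flow and its
behavior under dilations. Theorem \ref{thm:gauss} is proved in Section
\ref{sec:gauss}. Section \ref{sec:cone} contains the proof of Theorem
\ref{thm:cone}, followed by the description of the points in alternative (i).

\section{Preliminaries}
\label{sec:prelim}

\subsection{Lower Ricci bounds and the heat flow}
\label{sec:lower}

Metric measure spaces $(Y,d,m)$ are complete and separable, and $m$ is a
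locally finite Borel measure. As in \cite{St21}, $m$ has full support, so that
the heat flow can be started at every point. We write $\cP_2(Y)$ for the
probability measures of finite second moment, with the distance $W_2$. The
entropy is $\ent(\mu)=\int\rho\log\rho\,\dd m$ for $\mu=\rho m$, and $+\infty$
if $\mu$ has no density.

Every RCD$^*(K,N')$ space is an RCD$(K,\infty)$ space \cite[Sec.~3]{EKS15}.
Every RCD$(K,\infty)$ space has the following properties, see
\cite{AGS14,AGMR15}, and \cite[Sec.~3]{MS20} for the pointwise form of
\eqref{eq:EVI}. The first is one of the equivalent definitions of the
condition.

\begin{itemize}
\item[(A)] For $\mu\in\cP_2(Y)$, the heat flow $\mu_t=\hat P_t\mu$ is the
 unique continuous curve $(\mu_t)_{t\geq0}$ in $\cP_2(Y)$ that starts at
 $\mu$, has finite entropy for $t>0$, and satisfies
 \begin{equation}\label{eq:EVI}
  \frac{\dd^+}{\dd t}\frac12W_2(\mu_t,\nu)^2+\frac K2W_2(\mu_t,\nu)^2
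  \leq\ent(\nu)-\ent(\mu_t)
 \end{equation}
 for all $t>0$ and $\nu\in\cP_2(Y)$. Here $\dd^+/\dd t$ is the upper right
 derivative. We refer to \eqref{eq:EVI} as EVI$_K$. For any $\kappa\in\R$, two
 solutions of EVI$_\kappa$ satisfy
 $W_2(\mu_t,\mu_t')\leq e^{-\kappa t}W_2(\mu_0,\mu_0')$.
\item[(B)] The formula $P_tf(p)=\int f\,\dd\hat P_t\delta_p$ defines a
 semigroup of bounded self-adjoint operators on $L^2(Y,m)$.
\item[(C)] $(Y,d)$ is a length space.
\end{itemize}

\subsection{Upper Ricci bounds}

In \eqref{eq:theta} the upper limit runs over pairs $p\neq q$, and one of the
two points may equal $z$.

\begin{definition}[\cite{St21}]
The space $Y$ has a synthetic upper Ricci bound if the function $\vartheta^*$
is bounded from above on $Y$.
\end{definition}

Note that $\vartheta^+(p,q)<\infty$ means that, for some constant $C$ and all
small $t>0$,
\begin{equation}\label{eq:finite}
 W_2(\hat P_t\delta_p,\hat P_t\delta_q)\geq d(p,q)-Ct\;.
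\end{equation}

\subsection{Cones and dilations}

\begin{definition}
The $N$-cone over $(X,d_X,m_X)$ is the set $Y=[0,\infty)\times X$, with
$\{0\}\times X$ collapsed to a point $o$. For $p=(r,x)$ and $q=(s,y)$ put
\[
 |p|:=r\;,\qquad \ip pq:=rs\cos\big(d_X(x,y)\wedge\pi\big)\;.
\]
The distance and the measure on $Y$ are
\begin{equation}\label{eq:cone}
 d(p,q)^2=|p|^2+|q|^2-2\ip pq\;,\qquad m(\dd r,\dd x)=r^N\dd r\,m_X(\dd x)\;.
\end{equation}
\end{definition}

Local finiteness of $m$ at $o$ gives $m_X(X)<\infty$. Hence the Gaussians
$g_p$ are well defined and belong to $\cP_2(Y)$, and $c(p)$ is continuous in
$p$. An integration by parts in $r$ gives
\begin{equation}\label{eq:moment}
 \int|q|^2\,g_o(\dd q)=N+1\;.
\end{equation}

For $\lambda>0$ and $p=(r,x)$ write $\lambda p=(\lambda r,x)$, and let
$D_\lambda\mu$ be the image of a measure $\mu$ under $p\mapsto\lambda p$. For
$\mu,\nu\in\cP_2(Y)$ put $|\mu|:=W_2(\mu,\delta_o)$, and let $\ip\mu\nu$ be the
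supremum of the integral of $\ip pq$ over all couplings of $\mu$ and $\nu$.
Directly from \eqref{eq:cone} we obtain
\begin{gather}
 W_2(D_\lambda\mu,\nu)^2=\lambda^2|\mu|^2+|\nu|^2-2\lambda\ip\mu\nu\;,
 \label{eq:cos}\\
 \begin{aligned}
 W_2(D_\lambda\mu,D_\lambda\nu)&=\lambda W_2(\mu,\nu)\;,\\
 \ent(D_\lambda\mu)&=\ent(\mu)-(N+1)\log\lambda\;.
 \end{aligned}\label{eq:dil}
\end{gather}
The case $\lambda=1$ of \eqref{eq:cos} shows that $\ip\mu\nu$ is continuous
with respect to $W_2$.

\begin{lemma}\label{lem:scale}
On an $N$-cone satisfying RCD$(K,\infty)$ we have
\begin{equation}\label{eq:scale}
 D_\lambda\hat P_t=\hat P_{\lambda^2t}D_\lambda\qquad\text{for all }\lambda,t>0\;.
\end{equation}
Moreover, the heat flow satisfies EVI$_0$, and so it does not increase $W_2$.
\end{lemma}

\begin{proof}
We may assume $K\leq0$. Let $\lambda\geq1$. By \eqref{eq:dil}, the curve
$t\mapsto D_\lambda\hat P_{t/\lambda^2}\mu$ satisfies EVI$_{K/\lambda^2}$,
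hence EVI$_K$. By uniqueness it equals $\hat P_tD_\lambda\mu$. This is
\eqref{eq:scale} for $\lambda\geq1$, and the case $\lambda<1$ follows since
$D_\lambda^{-1}=D_{1/\lambda}$. As $D_\lambda$ is onto, we have also shown that
every heat flow satisfies EVI$_{K/\lambda^2}$. Now let $\lambda\to\infty$.
\end{proof}

\section{Rigidity of the Gaussian heat kernel}
\label{sec:gauss}

We show that a Gaussian heat kernel makes $\ip pq$ a true inner product, and
then read off the measure from its Laplace transform.

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
{\bf Step 1:} By (B), the operator $P_{1/2}=(P_{1/4})^2$ is self-adjoint and
nonnegative. By assumption it has the continuous kernel
$c(p)e^{-d(p,q)^2/2}$. Testing with linear combinations of normalized
indicator functions of small balls, we see that this kernel is symmetric and
positive semidefinite. Thus $c$ is constant, and
\[
 e^{\ip pq}=e^{|p|^2/2}\,e^{-d(p,q)^2/2}\,e^{|q|^2/2}
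\]
is positive semidefinite as well. Given $p_1,\dots,p_k\in Y$ and
$a_1,\dots,a_k\in\R$, put $p_0=o$ and $a_0=-(a_1+\dots+a_k)$. As
$\varepsilon\downarrow0$,
\[
 0\leq\sum_{i,j=0}^ka_ia_j\,e^{\ip{\varepsilon p_i}{\varepsilon p_j}}
 =\varepsilon^2\sum_{i,j=1}^ka_ia_j\ip{p_i}{p_j}+O(\varepsilon^4)\;.
\]
So the kernel $\ip pq$ is positive semidefinite. Hence there is a map from $Y$
into a real Hilbert space under which it becomes the inner product. This map
sends $o$ to $0$ and is isometric by \eqref{eq:cone}, and we identify $Y$ with
its image. Then $Y$ is closed because it is complete. It is convex by (C),
since approximate midpoints in a Hilbert space converge to the midpoint.

\medskip

{\bf Step 2:} Since $c$ is constant, the normalization $g_p(Y)=1$ reads
\begin{equation}\label{eq:laplace}
 \int e^{\ip pq}\,g_o(\dd q)=e^{|p|^2/2}\qquad\text{for all }p\in Y\;.
\end{equation}
Let $V$ be the linear span of finitely many points of $Y$, and let $\Pi$ be
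the orthogonal projection onto $V$. The convex set $Y\cap V$ contains $0$ and
spans $V$, so it has interior points in $V$. A probability measure on $V$ is
determined by its Laplace transform on any nonempty open set where the
transform is finite. By \eqref{eq:laplace}, $\Pi_\#g_o$ is therefore the
standard normal distribution on $V$. With \eqref{eq:moment} we get
\begin{equation}\label{eq:dim}
 \dim V=\int|\Pi q|^2\,g_o(\dd q)\leq\int|q|^2\,g_o(\dd q)=N+1\;.
\end{equation}
So we can choose $V$ of maximal dimension, and then $Y\subset V$. Now equality
holds in \eqref{eq:dim}, and $g_o$ itself is the standard normal distribution
on $V\cong\R^{N+1}$. Hence $Y=\supp g_o=V$, and
$m=c^{-1}e^{|\cdot|^2/2}g_o$ is a multiple of Lebesgue measure.
\end{proof}

\section{Rigidity of cones with bounded Ricci curvature}
\label{sec:cone}

It remains to derive the Gaussian formula from the upper Ricci bound. This
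can be done for one point at a time.

\begin{proposition}\label{prop:gauss}
Let $Y$ be an $N$-cone satisfying RCD$(K,\infty)$, and let $p\neq o$ be a point
with $\vartheta^+(o,p)<\infty$. Then $\vartheta^+(o,p)=0$ and
$\hat P_{1/2}\delta_p=g_p$.
\end{proposition}

\begin{proof}
Put $\gamma:=\hat P_{1/2}\delta_o$ and $\nu_s:=\hat P_{1/2}\delta_{sp}$ for
$s>0$. Our goal is $\nu_1=g_p$.

\medskip

{\bf Step 1:} \emph{The flows from $o$ and $p$ keep their distance.}
Let $t=1/(2s^2)$. By \eqref{eq:scale},
\begin{equation}\label{eq:st}
 \nu_s=D_s\hat P_t\delta_p\;,\qquad
 W_2(\nu_s,\gamma)=s\,W_2(\hat P_t\delta_p,\hat P_t\delta_o)\;.
\end{equation}
As $s\to\infty$ we have $\hat P_t\delta_p\to\delta_p$ in $\cP_2(Y)$. Taking the
square root in \eqref{eq:cos}, we find for each fixed $\mu\in\cP_2(Y)$ that
\[
 W_2(\nu_s,\mu)=s\,|\hat P_t\delta_p|-\frac{\ip{\delta_p}\mu}{|p|}+o(1)\;.
\]
Since $\ip{\delta_p}\mu=\int\ip pq\,\mu(\dd q)$, this gives
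\begin{equation}\label{eq:b}
\begin{aligned}
 b(\mu)&:=\frac1{|p|}\int\ip pq\,(\mu-\gamma)(\dd q)\\
 &\phantom{:}=\lim_{s\to\infty}\big[W_2(\nu_s,\gamma)-W_2(\nu_s,\mu)\big]
 \leq W_2(\mu,\gamma)\;.
\end{aligned}
\end{equation}
We apply this to $\mu=\nu_r$. By \eqref{eq:finite} and \eqref{eq:st} we have
$W_2(\nu_s,\gamma)\geq s|p|-C/(2s)$ for large $s$. By Lemma \ref{lem:scale} we
have $W_2(\nu_s,\nu_r)\leq(s-r)|p|$ for $s\geq r$, and
$W_2(\nu_r,\gamma)\leq r|p|$. Thus
$r|p|\leq b(\nu_r)\leq W_2(\nu_r,\gamma)\leq r|p|$, that is,
\begin{equation}\label{eq:ray}
 b(\nu_r)=W_2(\nu_r,\gamma)=r|p|\qquad\text{for all }r>0\;.
\end{equation}
By \eqref{eq:st} again,
\begin{equation}\label{eq:const}
 W_2(\hat P_t\delta_o,\hat P_t\delta_p)=|p|\qquad\text{for all }t>0\;.
\end{equation}
In particular $\vartheta^+(o,p)=0$.

\medskip

{\bf Step 2:} \emph{Two applications of EVI$_0$.}
Put $F(\mu):=\ent(\mu)+\frac12|\mu|^2$. Let $(\mu_t)$ be a continuous curve in
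$\cP_2(Y)$ with $\mu_{1/2}=\mu$. Since $\hat P_t\delta_o=D_{\sqrt{2t}}\gamma$,
formula \eqref{eq:cos} shows that, as $t\to\frac12$,
\begin{equation}\label{eq:der}
\begin{aligned}
 W_2(\hat P_t\delta_o,\mu_t)^2&-W_2(\gamma,\mu_t)^2\\
 &=(2t-1)|\gamma|^2-2\big(\sqrt{2t}-1\big)\ip\gamma{\mu_t}\\
 &=\big(t-\tfrac12\big)\big[W_2(\gamma,\mu)^2+|\gamma|^2-|\mu|^2+o(1)\big]\;.
\end{aligned}
\end{equation}

First take the constant curve $\mu_t=\mu$. Then \eqref{eq:der} is the
derivative of $W_2(\hat P_t\delta_o,\mu)^2$ at $t=\frac12$, and EVI$_0$ along
$\hat P_t\delta_o$ gives
\[
 \tfrac12\big[W_2(\gamma,\mu)^2+|\gamma|^2-|\mu|^2\big]\leq\ent(\mu)-\ent(\gamma)\;.
\]
In other words,
\begin{equation}\label{eq:first}
 F(\mu)-F(\gamma)\geq\tfrac12W_2(\mu,\gamma)^2
 \qquad\text{for all }\mu\in\cP_2(Y)\;.
\end{equation}

Next take $\mu_t=\hat P_t\delta_p$, so that $\mu=\nu_1$. By \eqref{eq:const},
the first term in \eqref{eq:der} is constantly $|p|^2=W_2(\gamma,\nu_1)^2$. So
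this time \eqref{eq:der} yields minus the derivative of
$W_2(\hat P_t\delta_p,\gamma)^2$ at $t=\frac12$, and EVI$_0$ along
$\hat P_t\delta_p$ gives
\[
 -\tfrac12\big[|p|^2+|\gamma|^2-|\nu_1|^2\big]\leq\ent(\gamma)-\ent(\nu_1)\;.
\]
In other words,
\begin{equation}\label{eq:second}
 F(\nu_1)-F(\gamma)\leq\tfrac12|p|^2\;.
\end{equation}

\medskip

{\bf Step 3:} \emph{Identification of $\nu_1$.}
Consider $G(\mu):=F(\mu)-F(\gamma)-|p|\,b(\mu)$. By \eqref{eq:first} and
\eqref{eq:b},
\[
 G(\mu)\geq\tfrac12W_2(\mu,\gamma)^2-|p|\,W_2(\mu,\gamma)\geq-\tfrac12|p|^2
 \qquad\text{for all }\mu\in\cP_2(Y)\;,
\]
whereas $G(\nu_1)\leq-\frac12|p|^2$ by \eqref{eq:second} and \eqref{eq:ray}.
So $\nu_1$ minimizes $G$. By \eqref{eq:cone}, $G(\mu)$ differs only by a
constant from
\[
 \ent(\mu)+\frac12\int d(p,q)^2\,\mu(\dd q)-\log c(p)\;,
\]
the relative entropy of $\mu$ with respect to $g_p$. By Jensen's inequality,
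the only minimizer of the latter is $g_p$. Hence $\nu_1=g_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
If $\vartheta^+(o,p)<\infty$ for all $p\neq o$, then Proposition
\ref{prop:gauss} and Theorem \ref{thm:gauss} give (ii). Otherwise
$\vartheta^+(o,p)=+\infty$ for some $p$. By \eqref{eq:scale} we have
$\vartheta^+(o,\lambda p)=\lambda^{-2}\vartheta^+(o,p)=+\infty$ for all
$\lambda>0$, so $\vartheta^*(o)=+\infty$ and (i) holds. The two cases exclude
each other, because $\vartheta^+$ vanishes identically on Euclidean space.
\end{proof}

The proof of the rigidity theorem is now complete. As a supplement we
determine which points occur in (i). Only here do we use the splitting theorem
\cite{G13}: an RCD$^*(0,N')$ space that contains a line, i.e.\ an isometric
copy of $\R$, is isomorphic to $\R\times Z$, where $Z$ is a point or an
RCD$^*(0,N'-1)$ space. We also use that RCD$^*(0,N')$ spaces are proper, and
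have no atoms unless they consist of one point \cite[II, Sec.~2]{St06}.

\begin{proposition}\label{prop:where}
Let $Y$ be an $N$-cone satisfying RCD$^*(K,N')$ with $N'<\infty$, and let
$p\neq o$. Then $\vartheta^+(o,p)=+\infty$ if and only if no line passes
through $o$ and $p$. Unless $Y$ is Euclidean, these points $p$ form an open
set of full measure.
\end{proposition}

\begin{proof}
Assume $\vartheta^+(o,p)<\infty$ and keep the notation of Proposition
\ref{prop:gauss}. The function
$\ell=\ip p\cdot/|p|=\lim_{s\to\infty}\big(s|p|-d(sp,\cdot)\big)$ is
$1$-Lipschitz, and \eqref{eq:ray} says that
$\int\ell\,\dd(\nu_1-\gamma)=W_2(\gamma,\nu_1)=|p|$. Hence
\[
 \ell(z)-\ell(q)=d(q,z)=|p|
\]
for all $(q,z)$ in the support of an optimal coupling of $\gamma$ and $\nu_1$.
Since $\nu_1=g_p$ has full support and $Y$ is proper, one such pair has $z=o$.
Then $|q|=|p|$ and $\ip pq=-|p|^2$, so the rays through $p$ and $q$ form a line.

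The cone is isomorphic to its rescalings. It therefore satisfies
RCD$^*(K/\lambda^2,N')$ for all $\lambda>0$, and in the limit RCD$^*(0,N')$.
Splitting repeatedly, we write $Y=\R^k\times Z$ and $o=(0,z_0)$, where
$k\geq0$ and $Z$ contains no line. A line in $Y$ has constant $Z$-component,
so $p$ lies on a line through $o$ if and only if
$p\in E:=\R^k\times\{z_0\}$. For $p=(v,z_0)\in E$, translation by $v$ is an
automorphism of $Y$, and so it maps $\hat P_t\delta_o$ to $\hat P_t\delta_p$.
The means of the $\R^k$-marginals of these measures differ by $v$. Thus
$W_2(\hat P_t\delta_o,\hat P_t\delta_p)\geq|v|=|p|$ and
$\vartheta^+(o,p)<\infty$. Finally, $E$ is a closed null set unless $Z$ is a
point.
\end{proof}

\begin{example}\label{ex:half}
The half-plane $\R\times[0,\infty)$ with Lebesgue measure is the $1$-cone over
$[0,\pi]$ and satisfies RCD$^*(0,2)$. It is not a Euclidean space, yet
$\vartheta^+(o,p)=0$ for every boundary point $p\neq o$, by translation
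invariance along the boundary. At every interior point $p$ we have
$\vartheta^+(o,p)=+\infty$.
\end{example}

\end{document}
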